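# CRITICAL TEMPERATURE OF NEARLY 2-D BCS SYSTEMS WITH A FINITE-RANGE ATTRACTION

Claude

*Autonomous unpublished manuscript*

**Abstract.** The critical temperature of a BCS layer is derived from the full linearized gap equation with a finite-range pair potential, with no restriction on the branches or the total momentum of a pair. Its weak-coupling form is obtained exactly, prefactor included, at every non-resonant thickness. For thick layers the Thompson–Blatt coupling constant acquires an explicit surface term, which is proved to be strictly positive. This proves a conjecture of Roos and Seiringer: at weak coupling a hard wall raises the critical temperature of a three-dimensional superconductor for every positive chemical potential. At fixed weak coupling, all sufficiently thick layers therefore have a higher critical temperature than the bulk.

## 1. Introduction

Whether confinement can raise the critical temperature $T_c$ is an old question in superconductivity. For a layer of thickness $d$, Khue, Minh, Lan and Nha [1] treated one or two occupied branches and proposed a $T_c$ growing as $d^{-2}$. In the Thompson–Blatt model [2] the bulk coupling constant is multiplied by $(N+\frac12)/x$, where $x=k_Fd/\pi$ and $N$ is the number of occupied branches. That model was solved numerically in [3], and a closed weak-coupling formula was given in [4]. All these works use constant matrix elements with a Debye cutoff and pair electrons only within a branch.

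For general pair potentials, rigorous weak-coupling formulas are known for translation-invariant systems [5,6]. A boundary can raise $T_c$ [7]. For a three-dimensional half-space, Roos and Seiringer [8] proved this under a sign condition, which they verified at small chemical potential. On numerical evidence they conjectured that, for a hard wall and a purely attractive potential, it holds at every chemical potential. A recent numerical study of the contact interaction found no surface instability [9].

In this work we obtain three results for the model of Section 2. They are derived in Section 3.

- Formula (19) gives $T_c(d)$ with a relative error that vanishes at weak coupling. Relation (16) holds uniformly through the shape resonances.
- For thick layers, $(N+\frac12)/x$ is replaced by $(N+\frac12+\kappa)/x$ with an explicit $\kappa>0$; see (24) and (29). If the range of the attraction is long enough, even the minima of the shape resonances lie above the bulk $T_c$.
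- The conjecture of [8] is true, and $T_c(d)$ stays strictly above the bulk value as $d\to\infty$; see (31).

## 2. The Model

We set $\hbar=2m_e=k_B=1$ and consider electrons in the layer $0<z<d$ with hard walls:

$$H=-\sum_i\nabla_i^2-\lambda\sum_{i\ne j}V(\mathbf r_i-\mathbf r_j),\qquad \lambda>0. \tag{1}$$

The function $V\not\equiv0$ is radial and continuous, and

$$0\le V(\mathbf r)\le Ce^{-r/b},\qquad \hat V(\mathbf p)=\int V e^{-i\mathbf p\cdot\mathbf r}d^3r\ge0. \tag{2}$$

Gaussian and exponential potentials are examples. The letter $C$ denotes constants that may change from line to line.

Let $\mu=k_F^2$ be the chemical potential. The operator $h=-\nabla^2-\mu$ has the transverse modes and branches

$$\varphi_n(z)=\sqrt{2/d}\,\sin p_nz,\qquad \xi_n(\mathbf k)=k^2-\alpha_n,\qquad p_n=\frac{n\pi}{d},\quad \alpha_n=\mu-p_n^2, \tag{3}$$

where $\mathbf k\in\mathbb R^2$. Put $k_n=\max(\alpha_n,0)^{1/2}$. We assume $x=k_Fd/\pi>1$ and define $N$ by $N<x\le N+1$. A thickness is *resonant* if $x$ is an integer.

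As in [8], we omit the Hartree–Fock terms. The linearized gap equation for singlet pairs is then $\lambda A_T\Psi=\Psi$, with $\Psi(\mathbf r_1,\mathbf r_2)$ symmetric and

$$A_T=V^{1/2}B_T(h_1,h_2)V^{1/2},\qquad B_T(\xi,\eta)=\frac{\tanh(\xi/2T)+\tanh(\eta/2T)}{\xi+\eta}. \tag{4}$$

Let $a(T)$ be the norm of $A_T$ on symmetric functions. The normal state is unstable when $B_T^{-1}-\lambda V$ has negative spectrum, that is, when $\lambda a(T)>1$. Throughout, $T_c$ means the mean-field instability temperature

$$T_c=\sup\{T:\lambda a(T)>1\}. \tag{5}$$

Let $K_T(\xi)=\xi/\tanh(\xi/2T)\ge\max(|\xi|,2T)$. Then

$$0<B_T(\xi,\eta)\le\frac{2}{K_T(\xi)+K_T(\eta)}\le\frac1{2K_T(\xi)}+\frac1{2K_T(\eta)}. \tag{6}$$

The middle inequality is proved in [8, Sec. 2.2], and the last follows from convexity. In particular $B_T\le 1/2T$, so for every $d$ and $\mu$

$$T_c\le\tfrac12\lambda\max V. \tag{7}$$

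The unbounded growth proposed in [1] is thus impossible for a bounded potential.

To describe the bulk, let $j_l$ be the spherical Bessel functions and write $j(y)=j_0(y)=\sin y/y$. The partial waves of $V$ on the Fermi sphere are

$$v_l=\int Vj_l(k_Fr)^2d^3r=\frac12\int_{-1}^1\hat V\big(k_F\sqrt{2-2t}\big)P_l(t)\,dt. \tag{8}$$

Since $\hat V\ge0$ is analytic and $v_l\to0$, we have $v_*=\max_{l\ge1}v_l<v_0$. The known weak-coupling result ([5]; [8, Secs. 2 and 3]) is

$$\ln\frac{\mu}{T_c^{\rm bulk}}=\frac1{\lambda g_\infty}+O(1),\qquad g_\infty=\frac{k_Fv_0}{2\pi^2}. \tag{9}$$

## 3. Superconductivity

Following the method of [5,6], we separate the part of $A_T$ that diverges as $T\to0$. In a layer we must also control pairs on different branches and pairs with nonzero total momentum.

The total in-plane momentum $\mathbf Q$ is conserved. At fixed $\mathbf Q$ the operator $A_T(\mathbf Q)$ acts on functions of $(\boldsymbol\rho,z,z')$, where $\boldsymbol\rho$ is the relative in-plane coordinate. On $e^{i\mathbf k\cdot\boldsymbol\rho}\varphi_n(z)\varphi_{n'}(z')$, the operator $B_T$ multiplies by $B_T(\xi,\eta)$ with

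$$\xi=\xi_n(\mathbf k+\mathbf Q/2),\qquad\eta=\xi_{n'}(\mathbf k-\mathbf Q/2).$$

Write $A_T(\mathbf Q)=D_T(\mathbf Q)+R_T(\mathbf Q)$, where $D$ contains the terms $n=n'$ and $R$ the terms $n\neq n'$. By continuity in $\mathbf Q$, every symmetric unit vector $u$ satisfies

$$\langle u,A_T(0)u\rangle\le a(T)\le\sup_{\mathbf Q}\|A_T(\mathbf Q)\|.$$

For any multiplier $f_{nn'}(\mathbf k)$,

$$\|V^{1/2}fV^{1/2}\|\le C\sup_{n,n'}\|f_{nn'}\|_{L^p(\mathbb R^2)},\qquad p=1\ \text{or}\ \infty. \tag{10}$$

Indeed, $V^{1/2}$ is a bounded function times $U=e^{-\rho/2b}$, and $UfU$ is block diagonal in $(n,n')$. Each block has norm at most $\|f_{nn'}\|_\infty$ and Hilbert–Schmidt norm at most $\|U\|_2^2\|f_{nn'}\|_1$.

### Pairs on different branches and moving pairs

Where $\xi+\eta\ge2\mu$ we have $B_T\le1/\mu$. The remaining region involves finitely many $(n,n')$, and in it $s=|\mathbf k+\mathbf Q/2|\le2k_F$. In polar coordinates,

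$$\xi=s^2-\alpha_n,\qquad \eta-\xi=\beta-2sQ\cos\theta,\qquad \beta=Q^2+\alpha_n-\alpha_{n'}.$$

By (6), $B_T\le2|\xi|^{-3/4}|\eta-\xi|^{-1/4}$. The zeros of $\beta-q\cos\theta$ are at most double, so by homogeneity

$$\int_0^{2\pi}|\beta-q\cos\theta|^{-1/4}d\theta\le C\max(|\beta|,q)^{-1/4}.$$

The integral over the remaining region therefore obeys

$$\int B_T\,d^2k\le \frac{C}{\max(|\beta|,Q)^{1/4}}\int_0^{2k_F}\frac{s^{3/4}\,ds}{|s^2-\alpha_n|^{3/4}}\le\frac{C}{\max(|\beta|,Q)^{1/4}}, \tag{11}$$

where we used $|s^2-\alpha_n|\ge s|s-k_n|$. The denominator is bounded below if $n\ne n'$ or if $Q\ge\delta>0$. By (10), $R_T(\mathbf Q)$ is bounded uniformly in $T$ and $\mathbf Q$. Likewise, $A_T(\mathbf Q)$ is bounded uniformly in $T$ and $Q\ge\delta$.

Now let $(T,\mathbf Q)\to0$ with $n\ne n'$. The multiplier is uniformly small when $k^2+p_n^2+p_{n'}^2$ is large. On each bounded set it is uniformly bounded for small $Q$, because $B_T\le2/|\eta-\xi|$. It converges almost everywhere to $(\operatorname{sgn}\xi+\operatorname{sgn}\eta)/(\xi+\eta)$, evaluated at $\mathbf Q=0$. Let $R_0$ be the operator built from this bounded multiplier. Dominated convergence and (10) give

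$$\|R_T(\mathbf Q)-R_0\|\to0. \tag{12}$$

For $n=n'$, the last inequality in (6) gives

$$0\le D_T(\mathbf Q)\le\frac12\sum_\pm U_\pm D_T(0)U_\pm^*,\qquad U_\pm=e^{\pm i\mathbf Q\cdot\boldsymbol\rho/2}. \tag{13}$$

### The Cooper logarithm

Let $\chi_{n\mathbf k}=V^{1/2}e^{i\mathbf k\cdot\boldsymbol\rho}\varphi_n(z)\varphi_n(z')$. Then

$$D_T(0)=\sum_n\int_{-\alpha_n}^\infty\frac{F_n(\xi)}{K_T(\xi)}d\xi,\qquad F_n(\xi)=\frac1{4\pi}\int_0^{2\pi}\frac{d\theta}{2\pi}\,|\chi_{n\mathbf k}\rangle\langle\chi_{n\mathbf k}|,$$

where $k^2=\xi+\alpha_n$ and $\theta$ is the direction of $\mathbf k$. The kernel of $F_n$ depends on $\xi$ only through $J_0(k|\boldsymbol\rho-\boldsymbol\rho'|)$. Since $|\partial J_0(k\rho)/\partial k^2|\le\rho^2/4$, the operator $F_n$ is Lipschitz in $\xi$.

The part $\xi>\mu$ is bounded and converges in norm as $T\to0$, by (10). The part $\xi<\mu$ involves only the finitely many branches with $\alpha_n>-\mu$. There we replace $F_n(\xi)$ by $F_n(k_n^2-\alpha_n)$. The error is at most $C|\xi|\le CK_T(\xi)$. Hence

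$$D_T(0)=O_T+W_T,\qquad O_T=\sum_n2\ell_nF_n(k_n^2-\alpha_n),\qquad \ell_n=\frac12\int_{-\alpha_n}^{\mu}\frac{d\xi}{K_T(\xi)}, \tag{14}$$

where $W_T$ is bounded and converges in norm as $T\to0$.

The nonzero spectrum of $O_T$ is that of the kernel $\sqrt{\ell_n\ell_{n'}}\langle\chi_{n\mathbf k},\chi_{n'\mathbf k'}\rangle/2\pi$ on the circles $k=k_n$, with measure $d\theta/2\pi$. This kernel is strictly positive, since

$$\langle\chi_{n\mathbf k},\chi_{n'\mathbf k'}\rangle=\int\frac{dq}{2\pi}\,\hat V(\mathbf k-\mathbf k',q)\left|\int_0^d\varphi_n\varphi_{n'}e^{iqz}dz\right|^2$$

and both factors are nonnegative, analytic in $q$ and not identically zero. By the Perron–Frobenius theorem the top eigenvalue is simple, with a positive eigenfunction. By rotation invariance this eigenfunction does not depend on $\theta$. So $\|O_T\|$ equals the largest eigenvalue $\Lambda(T)$ of the finite matrix $\sqrt{\ell_n\ell_{n'}}M_{nn'}$, where

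$$M_{nn'}=\frac1{2\pi}\int d^2\rho\,dz\,dz'\,V(\boldsymbol\rho,z-z')J_0(k_n\rho)J_0(k_{n'}\rho)\,(\varphi_n\varphi_{n'})(z)\,(\varphi_n\varphi_{n'})(z'). \tag{15}$$

The corresponding eigenvector of $O_T$ is symmetric under exchange of the electrons.

Equations (13), (14) and the bound on $R_T$ give $|a(T)-\Lambda(T)|\le C$. The function $a$ is continuous, diverges as $T\to0$ and vanishes as $T\to\infty$. Thus $T_c>0$ and $\lambda a(T_c)=1$, so

$$\left|\Lambda(T_c)-\frac1\lambda\right|\le C. \tag{16}$$

At fixed $\mu$, all the bounds used here are uniform for $x$ in a compact subset of $(1,\infty)$, including the resonances.

### The critical temperature

Let $g=g(d)$ be the largest eigenvalue of $(M_{nn'})_{n,n'\le N}$, with eigenvector $(c_n)$. Let $u$ be the unit vector proportional to

$$V^{1/2}\sum_{n\le N}c_nJ_0(k_n\rho)\varphi_n(z)\varphi_n(z').$$

Take $d$ non-resonant and put $L=\ln(2e^\gamma\mu/\pi T)$, where $\gamma$ is Euler's constant. The standard BCS integral gives $\ell_n=L+\frac12\ln(\alpha_n/\mu)+o(1)$ for $n\le N$. The other $\ell_n$ have finite limits.

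By (12) and (14), $A_T(0)=L\,O+W+o(1)$ in norm, with $W$ bounded and $O=2\sum_{n\le N}F_n(0)$. The compact operator $O$ has the simple top eigenvalue $g$, with eigenvector $u$. First-order perturbation theory in $1/L$ gives

$$\|A_T(0)\|=\langle u,A_T(0)u\rangle+o(1)=gL+w+o(1), \tag{17}$$

where $w=\langle u,Wu\rangle$. With $f_n(\xi)=\langle u,F_n(\xi)u\rangle$,

$$w=\sum_{n\le N}\left[f_n(0)\ln\frac{\alpha_n}{\mu}+\int_{-\alpha_n}^\infty\frac{f_n(\xi)-f_n(0)\mathbf 1_{\xi<\mu}}{|\xi|}d\xi\right]+\sum_{n>N}\int_{-\alpha_n}^\infty\frac{f_n(\xi)}{\xi}d\xi+\langle u,R_0u\rangle. \tag{18}$$

It remains to show that moving pairs do no better. Choose $\mathbf Q_T$ that maximizes $\|A_T(\mathbf Q)\|$ up to $o(1)$. This norm diverges, so (11) forces $\mathbf Q_T\to0$. Then $\|(U_\pm-1)V^{1/2}\|\to0$, and hence $U_\pm R_0U_\pm^*\to R_0$ in norm. By (12) and (13),

$$A_T(\mathbf Q_T)\le\frac12\sum_\pm U_\pm A_T(0)U_\pm^*+o(1).$$

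Therefore $a(T)=gL+w+o(1)$. By (7), $T_c\to0$ as $\lambda\to0$. We conclude that *at every non-resonant thickness*

$$\boxed{\,T_c(d)=\frac{2e^\gamma}{\pi}\,\mu\,e^{w/g}\exp\left(-\frac1{\lambda g(d)}\right)\big(1+o(1)\big),\qquad\lambda\to0.\,} \tag{19}$$

Pairing only within branches amounts to dropping $R$. It gives the correct exponent and omits the factor $\exp(\langle u,R_0u\rangle/g)\ge1$.

The dependence on $d$ is now examined in three regimes.

### (i) One occupied branch

Hold the in-plane Fermi momentum $k_1$ fixed, with $k_1d<\sqrt3\,\pi$. Then

$$g(d)=\frac2\pi\int d^2\rho\,J_0(k_1\rho)^2\int_0^1\!\!\int_0^1V\big(\boldsymbol\rho,d(s-t)\big)\sin^2\!\pi s\,\sin^2\!\pi t\,ds\,dt. \tag{20}$$

If $V$ decreases strictly with distance, $g$ increases strictly as the layer is made thinner. The trend claimed in [1] is therefore correct at weak coupling. It comes from the exponent, and it saturates at $g(0)=\frac1{2\pi}\int V(\boldsymbol\rho,0)J_0(k_1\rho)^2d^2\rho$.

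### (ii) Many occupied branches

Fix $\mu$ and let $d\to\infty$. Write $\mathbf r=(\boldsymbol\rho,\zeta)$ with $\zeta=z-z'$, and let $\Phi=\varphi_n\varphi_{n'}$. For $0\le\zeta\le d$, we split $\int_\zeta^d=\int_0^d-\int_0^\zeta$ and substitute $s=2z-\zeta$ in the last integral. This gives

$$\begin{aligned}d\int_\zeta^d\Phi(z)\Phi(z-\zeta)\,dz={}&\cos p_n\zeta\,\cos p_{n'}\zeta+\tfrac12\delta_{nn'}\\&-\frac1{2d}\int_{-\zeta}^{\zeta}(\cos p_ns-\cos p_n\zeta)(\cos p_{n'}s-\cos p_{n'}\zeta)\,ds.\end{aligned} \tag{21}$$

By (2), using this expression also for $\zeta>d$ changes $M$ by an exponentially small amount.

Averaging a plane wave over a circle of latitude of the Fermi sphere, and taking the real part, gives

$$\psi(t,\mathbf r):=J_0\big(k_F\rho\sqrt{1-t^2}\big)\cos(k_Ft\zeta)=\sum_{l\ \rm even}(2l+1)i^lj_l(k_Fr)P_l(t)P_l(\zeta/r).$$

The average of $\psi$ over $t\in(0,1)$ and its average over the directions of $\mathbf r$ both equal $j(k_Fr)$. Also $|\partial_t\psi|\le(1+k_Fr)^2$. With $\psi_n=\psi(n/x,\cdot)$, each average over $n\le N$ below therefore equals the corresponding integral over $t$ up to $O(1/N)$ times a polynomial in $r$. Such errors are integrable against $V$.

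Let $\mathbf e=N^{-1/2}(1,\dots,1)$. Inserting (21) in (15) gives

$$2\pi d\,M=Nv_0\,\mathbf e\mathbf e^{\mathsf T}+G+Y,\qquad G_{nn'}=\int V(\psi_n-j)(\psi_{n'}-j)\,d^3r, \tag{22}$$

where, up to exponentially small terms,

$$Y_{nn'}=\int d^3r\,V\left[\frac{\delta_{nn'}}2J_0(k_n\rho)^2-\frac1{2d}\int_{-|\zeta|}^{|\zeta|}\big(\psi_n(\boldsymbol\rho,s)-\psi_n(\mathbf r)\big)\big(\psi_{n'}(\boldsymbol\rho,s)-\psi_{n'}(\mathbf r)\big)ds\right].$$

The matrix $Y$ is a bounded diagonal matrix plus a matrix with entries $O(1/N)$, so $\|Y\|\le C$.

The matrix $G\ge0$ samples the Lipschitz kernel $\sum_{l=2,4,\dots}(2l+1)v_lP_l(t)P_l(t')$, whose norm on $L^2(0,1)$ is at most $v_*$. Hence $\|G\|\le Nv_*+C$. Moreover,

$$\langle\mathbf e,G\mathbf e\rangle=\frac1N\int V\Big(\sum_n(\psi_n-j)\Big)^2d^3r\le \frac CN,\qquad \|G\mathbf e\|^2\le\|G\|\langle\mathbf e,G\mathbf e\rangle\le C.$$

In (22), the direction $\mathbf e$ is thus separated from its orthogonal complement by a gap of at least $N(v_0-v_*)-C$, while the off-diagonal block is bounded. It follows that

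$$2\pi d\,g=Nv_0+\langle\mathbf e,Y\mathbf e\rangle+O(1/N).$$

To evaluate the middle term, measure lengths in units of $1/k_F$ and put $X(s)=j\big(\sqrt{\rho^2+s^2}\big)$. Since $X(s)=\int_0^1J_0(\rho\sqrt{1-t^2})\cos(ts)\,dt$, Plancherel's identity gives

$$\int_{\mathbb R}X^2ds=\pi\int_0^1J_0\big(\rho\sqrt{1-t^2}\big)^2dt.$$

Let $m(y)$ be the average, over the sphere $\rho^2+\zeta^2=y^2$, of

$$\tilde m=\int_{\mathbb R}X(s)^2ds-\int_{-|\zeta|}^{|\zeta|}\big(X(s)-j(y)\big)^2ds-\pi j(y)^2. \tag{23}$$

Since $N/d=k_F/\pi+O(1/N)$, we find

$$\langle\mathbf e,Y\mathbf e\rangle=\frac{v_0}2+\frac1{2\pi}\int V\,m(k_Fr)\,d^3r+O(1/N).$$

Using $v_0/2\pi d=g_\infty/x$, we arrive at

$$\boxed{\,\frac{g(d)}{g_\infty}=\frac{N+\frac12+\kappa}{x}+O(x^{-2}),\qquad\kappa=\frac{\int V(\mathbf r)\,m(k_Fr)\,d^3r}{2\pi\int V(\mathbf r)\,j(k_Fr)^2\,d^3r}.\,} \tag{24}$$

### The sign of the surface term

Up to the factor $2/\pi k_F$, the function $\tilde m$ is the function $\widetilde m_3^D$ that Roos and Seiringer found for the half-space. They studied its spherical average in [8, Sec. 5], where numerical evaluation suggested that it is nonnegative. We now prove this.

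Let $\mathcal L(t)=\frac12\ln\left|\frac{1+t}{1-t}\right|$. On the sphere, $v=|\zeta|/y$ is uniformly distributed on $(0,1)$. The substitution $\sqrt{\rho^2+s^2}=yt$ gives $ds=yt\,dt/\sqrt{t^2-1+v^2}$. Integrating over $v$,

$$\Big\langle\int_{\mathbb R}f\big(\sqrt{\rho^2+s^2}\big)ds\Big\rangle=2y\int_0^\infty t\,\mathcal L(t)f(yt)\,dt. \tag{25}$$

The range $|s|<|\zeta|$ corresponds to $t<1$.

*The range $0<y\le\pi$.* The sine transforms of $\mathcal L(t)$ and $\sin^2(yt)/t$ are $\pi\sin\sigma/2\sigma$ and $\frac\pi4\mathbf 1_{\sigma<2y}$. By Parseval's identity, the first term of (23) has the average

$$\frac{\pi}{2y}\operatorname{Si}(2y)=\frac\pi2\Big[\int_0^1j(yt)^2dt+j(y)^2\Big].$$

Therefore

$$m(y)=\frac\pi2\int_0^1\big[j(yt)^2-j(y)^2\big]dt-2y\int_0^1t\,\mathcal L(t)\big[j(yt)-j(y)\big]^2dt. \tag{26}$$

On $[0,\pi^2]$ the function $v\mapsto j(\sqrt v)$ is nonnegative and decreasing. It is also convex, since its second derivative is $j_2(\sqrt v)/4v>0$. Hence $q(t)=[j(yt)-j(y)]/(1-t^2)$ is nonnegative and nonincreasing.

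The function $t\mathcal L(t)$ is increasing, and integration by parts gives

$$\int_0^1t\,\mathcal L(t)(1-t^2)^2dt=\frac16\int_0^1(1-t^2)^2dt.$$

Apply Chebyshev's integral inequality to $t\mathcal L$ and $q^2$, with weight $(1-t^2)^2$. It bounds the last integral in (26) by $\frac16\int_0^1[j(yt)-j(y)]^2dt$. Since $j(yt)\ge j(y)\ge0$, we obtain

$$m(y)\ge\Big(\frac\pi2-\frac y3\Big)\int_0^1\big[j(yt)^2-j(y)^2\big]dt>0.$$

*The range $y\ge\pi$.* Put $\tau=2y\ge2\pi$ and $\omega(t)=\mathcal L(t)/t$. Expanding the square in (23) and using (25),

$$y\,m(y)=2\int_1^\infty\omega(t)\sin^2yt\,dt+4\sin y\int_0^1\mathcal L(t)\sin yt\,dt-\Big(1+\frac\pi y\Big)\sin^2y. \tag{27}$$

The second integral equals $\frac12\int_{-1}^1\ln(1+t)\sin yt\,dt$. Integration by parts turns it into

$$\frac{\sin y\operatorname{Si}\tau-\cos y\,(\gamma+\ln\tau-\operatorname{Ci}\tau)}{2y}=\frac{(\frac\pi2+a_0)\sin y-(\gamma+\ln\tau+a_1)\cos y}{2y}.$$

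Here $a_i=\int_0^\infty s^ie^{-\tau s}(1+s^2)^{-1}ds$, and we used the identities [10]

$$\operatorname{Si}\tau=\frac\pi2-a_0\cos\tau-a_1\sin\tau,\qquad \operatorname{Ci}\tau=a_0\sin\tau-a_1\cos\tau.$$

Note that $0<a_0<\tau^{-1}$ and $0<a_1<\tau^{-2}$.

For $t>1$ we have $\omega(t)=\sum_{k\ge0}t^{-2k-2}/(2k+1)$, so $\int_1^\infty\omega\,dt=\pi^2/8$. Define

$$I_c+iI_s=\int_0^\infty e^{i\tau s}\omega(1+s)\,ds,\qquad E=\frac2\tau(\gamma+\ln\tau+a_1).$$

Then (27) becomes

$$y\,m(y)=\frac{\pi^2}8-\frac12+\Big(\frac12-I_c\Big)\cos\tau-(E-I_s)\sin\tau+\frac{2a_0}{y}\sin^2y. \tag{28}$$

Term-by-term integration shows that

$$\omega(1+s)=\int_0^\infty e^{-\sigma s}\nu(\sigma)\,d\sigma,\qquad \nu(\sigma)=e^{-\sigma}\sum_{k\ge0}\frac{\sigma^{2k+1}}{(2k+1)(2k+1)!}.$$

Comparing this series with those of $\sinh\sigma$ and $2(\cosh\sigma-1)/\sigma$ gives $0\le\nu\le\min(1,1/\sigma)$. Consequently

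$$0\le I_c=\int_0^\infty\frac{\sigma\nu\,d\sigma}{\sigma^2+\tau^2}\le\frac\pi{2\tau}\le\frac14,\qquad 0\le I_s=\int_0^\infty\frac{\tau\nu\,d\sigma}{\sigma^2+\tau^2}\le\frac{1+\frac12\ln(1+\tau^2)}\tau\le E.$$

The inequality $(1+s^2)^{-1}\ge e^{-s}$, valid for $s\ge0$, gives the lower bound

$$I_s\ge\frac{\omega(1+1/\tau)}\tau=\frac{\ln(1+2\tau)}{2(1+\tau)}\ge\frac{0.43\ln\tau+0.29}\tau.$$

Since $E\le(2\ln\tau+1.21)/\tau$, we have

$$0\le E-I_s\le\frac{1.57\ln\tau+0.92}{\tau}.$$

The right side is decreasing. It is below $0.61$ at $\tau=2\pi$ and below $0.53$ at $\tau=5\pi/2$. Also $\pi^2/8-\frac12>0.733$. We use these bounds in (28) as follows.

- For $2\pi\le\tau\le5\pi/2$ the cosine term is nonnegative, so $y\,m>0.733-0.61>0$.
- For $\tau\ge5\pi/2$ the Cauchy–Schwarz inequality gives $y\,m>0.733-\sqrt{0.5^2+0.53^2}>0.733-0.729>0$.

Together with the range $y\le\pi$, this proves

$$\boxed{\,m(y)>0\ \text{ for all }y>0,\quad\text{and hence }\kappa>0.\,} \tag{29}$$

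### The size of the surface term

By (26), $m(y)\sim\pi y^2/9$ as $y\to0$. By (28), $y\,m(y)=\pi^2/8-\sin^2y+o(1)$ as $y\to\infty$. For a potential of fixed shape and range $b$, dominated convergence and the Riemann–Lebesgue lemma give

$$\kappa\sim\frac{k_F^2}{18}\,\frac{\int r^2V\,d^3r}{\int V\,d^3r}\quad(k_Fb\to0),\qquad \kappa\sim\Big(\frac\pi8-\frac1{2\pi}\Big)k_F\frac{\int_0^\infty rV\,dr}{\int_0^\infty V\,dr}\quad(k_Fb\to\infty). \tag{30}$$

At zero range, (24) reduces to the Thompson–Blatt factor, which drops below $1$ in every period. For large $k_Fb$, however, $\kappa>\frac12$. Then $g(d)>g_\infty$ for all large $d$, because $x\le N+1$. Since $\Lambda(T)\ge gL-C$, equations (9) and (16) show that $T_c(d)/T_c^{\rm bulk}$ grows exponentially in $1/\lambda$ at each such thickness, resonant or not.

One may fix the density $k_0^3/3\pi^2$ instead of $\mu$. Off resonance, $\mu(T)-\mu(0)$ is exponentially small in $1/T$ [4], so the derivation of (19) applies with $\mu=\mu(0)$. The density equation

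$$(k_0d/\pi)^3=\frac32\sum_{n\le N}(x^2-n^2)$$

gives $k_F=k_0+\pi/4d+O(d^{-2})$. Relative to the bulk at the same density, $\kappa$ in (24) is therefore replaced by $\kappa+\frac14\,\partial\ln g_\infty/\partial\ln k_F$. This is at least $\kappa-\frac14$, because (8) gives $g_\infty=(4\pi^2k_F)^{-1}\int_0^{2k_F}\hat V(q)\,q\,dq$. So the enhancement at all large non-resonant thicknesses persists at fixed density once $\kappa>\frac34$.

### (iii) Thick layers at fixed coupling

We now fix $\mu$ and $\lambda$ and let $d\to\infty$. Let $T_c^{\rm half}$ be the infimum of the temperatures at which the normal state of the hard-wall half-space is stable. We use the following theorem of Roos and Seiringer [8, Theorem 1.3].

> Let $\mu>0$. Let $V\in L^1\cap L^p(\mathbb R^3)$, $p>3/2$, be radial, with $rV\in L^1$ and $\int V>0$. Suppose that $v_0$ is strictly the largest partial wave in (8), and that $\int V\,m(k_Fr)\,d^3r>0$. Then there is $\lambda_1>0$ such that $T_c^{\rm half}>T_c^{\rm bulk}$ for $0<\lambda<\lambda_1$.

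By (29), the last hypothesis holds automatically whenever $V\ge0$, for every $\mu>0$. This is the statement conjectured in [8, Remark 1.5]. In particular, the theorem applies to all potentials satisfying (2). Since $m(0)=0$, there is no conflict with the zero-range calculation of [9].

To pass to the layer, fix $T<T_c^{\rm half}$. Then $\lambda\|A_T^{\rm half}\|>1$. Extend the operators of the layer by zero to the half-space. The Dirichlet resolvents on the increasing domains $0<z<d$ converge strongly to the half-space resolvent. Hence $f(h)$ converges strongly for every continuous $f$ vanishing at infinity.

The function $B_T$ is continuous on $[-\mu,\infty)^2$ and vanishes at infinity. By the Stone–Weierstrass theorem it is a uniform limit of sums of products $f(\xi)\tilde f(\eta)$ of such functions. Thus $A_T\to A_T^{\rm half}$ strongly. The norm is lower semicontinuous under strong limits, so $\lambda a(T)>1$ for all large $d$.

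We conclude that *for every $\mu>0$, every potential satisfying (2) and every $0<\lambda<\lambda_1$,*

$$\boxed{\,\liminf_{d\to\infty}T_c(d)\ \ge\ T_c^{\rm half}\ >\ T_c^{\rm bulk}.\,} \tag{31}$$

The limits are taken in the opposite order to that of case (ii), so (31) needs no condition on the size of $\kappa$. At fixed weak coupling, the walls keep $T_c$ above its bulk value by an amount that does not vanish as the thickness grows.
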